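\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\act}{\mathcal S}
\newcommand{\ch}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\hat X}

\begin{document}

\title{A L\'evy--Khintchine formula for reciprocal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the consistent families of c\`adl\`ag bridges that are invariant under translations of space and time. No reference Markov process is given and no smoothness or moment is assumed: we only require a positivity condition and marginals that are not singular. Each family consists of L\'evy bridges weighted by the action of a constant electromagnetic field, where the L\'evy measure may have infinite mass at infinity. These characteristics are unique up to an Esscher transform. We decide which families come from a L\'evy process, prove that jumps in all directions exclude a magnetic field, and list all families with a given finite set of jumps. Under the same two conditions, Markov processes with exchangeable increments are shown to be mixtures of generalized L\'evy bridges.
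\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A process $X$ is \emph{reciprocal} if, once $X_s$ and $X_t$ are known, its path on $[s,t]$ is independent of its path outside. The notion goes back to Schr\"odinger \cite{Schr} and Bernstein \cite{Bern}, and was formalized by Jamison \cite{Jam74}; see \cite{LRZ} for a survey. The conditional laws on $[s,t]$ are the \emph{bridges} of $X$. They take the place of transition probabilities, and processes with the same bridges form a \emph{reciprocal class}.

Much of the literature starts from a given Markov process and looks for the functions of its generator, called reciprocal invariants, that determine its class. This was done for diffusions in \cite{Clark,RT}, and by Conforti, Dai Pra and R\oe lly \cite{CDR} for compound Poisson processes with finitely many types of jumps. Random walks on graphs and pure jump L\'evy processes were then treated in \cite{CL,CKR}.

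The introduction of \cite{CDR} sets this problem against a harder one: to describe reciprocal processes themselves by local coefficients, as a generator describes a Markov process. Answers exist for Gaussian processes \cite{Jam70,Lev97} and for smooth diffusions \cite{Kre88,Th93,Kre97}, whose coefficients include an electromagnetic field \cite{LK}. We know of no answer that allows jumps. Pinning one endpoint does make a reciprocal process Markov, but the resulting process depends on the pin, loses the symmetries of the bridges, and has no known regularity.

For Markov processes the model result is the L\'evy--Khintchine formula, which extracts the coefficients from translation invariance alone. In this paper we prove its reciprocal counterpart. We are given only a family of bridges, consistent and invariant under translations of space and time. Under a positivity and a non-singularity condition, Theorem \ref{thm:main} states that these are the bridges of the measures
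\[
\exp\Big(\int_0^t E\cdot X_s\,ds+\int_0^t B(X_{s-},dX_s)\Big)\,L_t ,\qquad t>0 .
\]
Here $E$ is a vector, $B$ is an antisymmetric bilinear form, and $L_t$ is built from a triplet $(\Gamma,b,\nu)$ like the law of a L\'evy process, except that $\nu$ may have infinite mass at infinity. The semimartingale property is part of the conclusion. Each of $E$, $B$ and the infinite mass produces bridges that belong to no L\'evy process. For finitely many types of jumps the classification needs no non-singularity assumption and is fully explicit. It recovers the space-invariants of \cite{CDR} and exhibits further classes (Corollary \ref{cor:finite}). Bridges without translation invariance are not treated here.

The proof has an algebraic and an analytic part. Consistency of the bridges is a cocycle identity, and the field is the cohomology class of the cocycle. The identification of such classes with antisymmetric forms is Bargmann's idea \cite{Bar}; see \cite{Moore} for measurable cocycles on groups and \cite{LR} for semigroups. These results do not apply directly, because our cocycle is defined only for bounded times, on an unknown set, and up to null sets of possibly singular measures. Removing the trivial part of the cocycle leaves a twisted convolution semigroup of measures that may be infinite. We find its generator by adapting the classical method of triangular arrays.

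Section \ref{sec:frame} contains the definitions. In Section \ref{sec:coc} we study the support and the cocycle. Section \ref{sec:char} contains the main theorem, the uniqueness of the characteristics, the restrictions that jumps impose on $B$, and an interpretation of the field. Two technical proofs are deferred to the Appendix.

\section{Framework. Homogeneous bridges and characteristics}\label{sec:frame}

The state space is $G=\R^a\times\Z^{d-a}\subseteq\R^d$. We fix a horizon $T\in(0,\infty]$ and put $I=(0,T)$. Points of space-time $\R\times G$ are written $g=(t_g,x_g)$. When no measure is named, ``a.e.'' refers to Haar measure.

Let $D_t$ be the space of c\`adl\`ag paths $[0,t]\to G$ starting at $0$. We write $X$ for the canonical process, $\|X\|$ for its supremum norm, and $\hX_s=(s,X_s)$. Concatenation identifies $D_s\times D_t$ with $D_{s+t}$, so a product $P\otimes P'$ is a measure on $D_{s+t}$. In such a product,
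\[
g=\hX_s,\qquad h=\hX_{s+t}-\hX_s
\]
denote the increments of the two pieces. We write $P(F)$ for $\int F\,dP$.

\subsection{Reciprocal systems}

Let $(P_t)_{t\in I}$ be probability measures on the spaces $D_t$, measurable in $t$. Let $P_t^y=P_t(\cdot\,|X_t=y)$ be the bridges and $\mu_t$ the law of $X_t$ under $P_t$. We also regard $\mu_t$ as a measure on $\{t\}\times G$.

\begin{definition}\label{def:sys}
The family $(P_t)$ is a \emph{reciprocal system} if the following hold under $P_{s+t}$ whenever $s,t>0$ and $s+t<T$.
\begin{itemize}
\item[(R)] Given $(g,h)$, the two pieces of the path are independent, with laws $P_s^{x_g}$ and $P_t^{x_h}$.
\item[(P)] The law of $(g,h)$ is equivalent to $\mu_s\otimes\mu_t$.
\end{itemize}
The system is \emph{regular} if no $\mu_t$ is singular with respect to Haar measure on $G$, and no proper open subgroup of $G$ carries all the $\mu_t$. Two systems are \emph{equivalent} if $P'_t=H_t(X_t)P_t$ for all $t$, with $H_t>0$.
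\end{definition}

Condition (R) says that the bridges are consistent and homogeneous. Condition (P) is a positivity assumption, as in the Hammersley--Clifford theorem; it makes the measure classes of the $P_t$ a continuous product in the sense of \cite{Ts}. The first half of regularity is automatic on a lattice. The second half is a normalization, since $G$ can be replaced by the smallest open subgroup carrying the $\mu_t$. Equivalent systems have the same bridges, hence the same reciprocal class.

Together, (R) and (P) mean that
\begin{equation}\label{eq:c}
P_{s+t}=e^{c(g,h)}\,P_s\otimes P_t
\end{equation}
for a finite function $c$, which can be chosen jointly Borel. Applying \eqref{eq:c} twice shows that $P_t$ is reciprocal and that its bridges over $[r,s]$ are translates of the $P^y_{s-r}$.

\begin{example}
The laws of a L\'evy process form a system, with $c=0$. Next, take any reciprocal transition function on $\R^d$ in the sense of \cite{Jam74} that is invariant under space-time translations and has positive densities and c\`adl\`ag bridges. Mixing the bridges from $0$ over a Gaussian endpoint gives a regular system. The densities need only be measurable.
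\end{example}

\subsection{Characteristics}

\begin{definition}
\emph{Characteristics} are quintuples $\ch=(\Gamma,b,\nu,E,B)$, where $\Gamma$ is a covariance matrix on $\R^a$, $b\in\R^a$, $E\in\R^d$, $B$ is an antisymmetric bilinear form on $\R^d$, and $\nu$ is a measure on $G\setminus\{0\}$ such that
\[
\int_{|x|\le r}|x|^2\,\nu(dx)<\infty\qquad\text{for every } r>0 .
\]
\end{definition}

Let $Z$ be the L\'evy process on $\R^a$ with covariance $\Gamma$, mean $b$ and L\'evy measure $\mathbf 1_{|x|<1}\nu$. Define a $\sigma$-finite measure on $D_t$ by
\begin{equation}\label{eq:L}
L_t(F)=\sum_{n\ge0}\ \int_{0<t_1<\dots<t_n<t}\ \int_{|x_i|\ge1}\EE\,F\Big(Z+\sum_{i=1}^n x_i\mathbf 1_{[t_i,t]}\Big)\prod_{i=1}^n\nu(dx_i)\,dt_i .
\end{equation}
Clearly $L_{s+t}=L_s\otimes L_t$. If $\nu(|x|\ge1)<\infty$, then $e^{-t\nu(|x|\ge1)}L_t$ is the law of the L\'evy process with triplet $(\Gamma,b,\nu)$. In general $L_t$ is equivalent to a L\'evy law: replace $\nu$ on $\{|x|\ge1\}$ by an equivalent finite measure. It\^o integrals are therefore defined $L_t$-a.e.

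The pair $(E,B)$ is the same thing as an antisymmetric bilinear form on $\R^{1+d}$, which we call the \emph{field}:
\[
\Omega(g,h)=B(x_g,x_h)+\tfrac12\,(t_h\,E\cdot x_g-t_g\,E\cdot x_h).
\]
Its \emph{action} is
\[
\act_t=\int_0^t\Omega(\hX_{s-},d\hX_s)=\int_0^tB(X_{s-},dX_s)+\int_0^tE\cdot X_s\,ds-\frac t2\,E\cdot X_t .
\]

\begin{definition}
Put $R^\ch_t=e^{\act_t}L_t$. The characteristics $\ch$ are \emph{admissible} if $R_t^\ch(|X_t|\le r)<\infty$ for all $t\in I$ and $r>0$.
\end{definition}

For a given field we use the twisted product
\[
R\circledast R'=e^{\Omega(g,h)}\,R\otimes R',
\]
which is associative. The action of a concatenation is the sum of the two actions plus $\Omega(g,h)$. Hence
\begin{equation}\label{eq:Rc}
R^\ch_{s+t}=R^\ch_s\circledast R^\ch_t .
\end{equation}

\section{The support and the cocycle}\label{sec:coc}

In this section $(P_t)$ is a regular reciprocal system.

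\subsection{The support}

Put $m=\int_I\mu_t\,dt$, a measure on $I\times G$. Let $\Sigma$ be the closure in $[0,T)\times G$ of the union of the supports of the $\mu_t$. Let $U$ be the largest open subset of $I\times G$ on which Haar measure is absolutely continuous with respect to $m$. Clearly $U\subseteq\Sigma$. The next result, proved in the Appendix, shows that $U$ is large.

\begin{prop}\label{prop:U}
\begin{itemize}
\item[$i$)] If $g\in U$, $h\in\Sigma$ and $t_g+t_h<T$, then $g+h\in U$.
\item[$ii$)] For every finite set $C\subset I\times G$ there is $y\in G$ with $C+(0,y)\subset U$.
\end{itemize}
\end{prop}

For $\tau\le T$ we write
\[
U^\tau=U\cap\{t<\tau\},\qquad U^\tau_u=U^\tau\cap(U^\tau-u).
\]
By $ii$), the open set $U^\tau_u$ is not empty when $|t_u|<\tau$. In particular every subset of $U^\tau$ of full measure spans $\R^{1+d}$.

We shall often use the following observation. An identity that holds $\mu_r\otimes\mu_s\otimes\cdots$-a.e.\ for all times remains true when some of its variables range over $U$ with Haar measure. This follows by integrating over the corresponding times.

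\begin{lemma}\label{lem:cauchy}
Let $\varphi$ be Borel on $U^\tau$, and let $(g,k)$ range over the pairs in $U^2$ with $t_g+t_k<\tau$.
\begin{itemize}
\item[$i$)] If $\varphi(g+k)=\varphi(g)$ a.e., then $\varphi$ is a.e.\ constant.
\item[$ii$)] If $\varphi(g+k)=\varphi(g)+\varphi(k)$ a.e., then $\varphi$ is a.e.\ linear.
\end{itemize}
\end{lemma}

\begin{proof}
$i$) For $g,g'\in U^\tau$ the open set $(g+U)\cap(g'+U)\cap\{t<\tau\}$ is not empty, by Proposition \ref{prop:U}. For almost all $g,g'$, the function $\varphi$ is a.e.\ equal on this set both to $\varphi(g)$ and to $\varphi(g')$.

$ii$) Let $0\le t_u<\tau$. For a.e.\ $g,k\in U^\tau_u$ with $t_g+t_k+t_u<\tau$,
\[
\varphi(g+u)+\varphi(k)=\varphi(g+k+u)=\varphi(g)+\varphi(k+u).
\]
Since $U_u^\tau$ has points of arbitrarily small time, $\varphi(\cdot+u)-\varphi$ is a.e.\ equal to a constant $\alpha(u)$ on $U^\tau_u$. Replacing $u$ by $-u$ extends this to $|t_u|<\tau$. The function $\alpha$ is measurable, and it is additive for small times by Proposition \ref{prop:U}. The same proposition gives $\alpha(u+v)=\alpha(u)+\alpha(v)$ whenever $u$, $v$ and $u+v$ lie in the strip, so $\alpha$ is linear. By Fubini's theorem $\varphi-\alpha$ is a.e.\ constant, and the hypothesis forces the constant to be $0$.
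\end{proof}

\subsection{The cocycle}

Computing $P_{r+s+t}$ from \eqref{eq:c} in two ways gives
\begin{equation}\label{eq:coc}
c(g,h)+c(g+h,k)=c(g,h+k)+c(h,k)\qquad\mu_r\otimes\mu_s\otimes\mu_t\text{-a.e.}
\end{equation}
for all $r+s+t<T$. Bilinear forms satisfy this identity, and so do the functions
\[
\partial f(g,h)=f(g)+f(h)-f(g+h).
\]
We may therefore subtract them from $c$. The following lemma is in substance due to Bargmann \cite{Bar}; a proof is included in the Appendix.

\begin{lemma}\label{lem:barg}
Let $\gamma(u,v)$ be continuous and symmetric on the set of $u,v\in\R\times G$ with $|t_u|+|t_v|<\eta$. Suppose that it satisfies the identity in \eqref{eq:coc} for all triples whose times have absolute values of sum less than $\eta$. Then there is a continuous $\Psi$ such that $\gamma(u,v)=\partial\Psi(u,v)$ whenever $|t_u|$ and $|t_v|$ are small enough.
\end{lemma}

\begin{prop}\label{prop:coc}
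There are a field $\Omega$ and a Borel function $f:I\times G\to\R$ such that the measures $R_t=e^{f(\hX_t)}P_t$ satisfy
\begin{equation}\label{eq:tw}
R_{s+t}=R_s\circledast R_t\qquad\text{for all } s+t<T .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:c}, identity \eqref{eq:tw} is equivalent to $c=\Omega+\partial f$, $\mu_s\otimes\mu_t$-a.e. Fix $\eta>0$ with $3\eta<T$.

\emph{Step 1: The field.} Put $\beta(g,h)=c(g,h)-c(h,g)$. Add \eqref{eq:coc} for $(g,h,k)$ and for $(k,g,h)$, and subtract it for $(g,k,h)$. The result is
\[
\beta(g+h,k)=\beta(g,k)+\beta(h,k).
\]
By Lemma \ref{lem:cauchy}, $\beta(g,k)=g\cdot\lambda(k)$ a.e.\ on $(U^\eta)^2$ for some function $\lambda$. Antisymmetry gives $g\cdot\lambda(k)=-k\cdot\lambda(g)$ a.e. Using $d+1$ linearly independent values of $g$, we see that $\lambda$ is a.e.\ linear. Thus $\beta=2\Omega$ a.e.\ on $(U^\eta)^2$ for a field $\Omega$. Subtracting $\Omega$, we assume from now on that $c$ is a.e.\ symmetric on $(U^\eta)^2$.

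\emph{Step 2: Small times, Haar measure.} By symmetry and \eqref{eq:coc}, the function
\[
c_3(k,l,j)=c(k,l)+c(k+l,j)
\]
is a.e.\ invariant under all permutations on $(U^\eta)^3$. For $|t_u|<\eta$ and $k,l\in U^\eta_u$ put
\[
\Delta_u(k,l)=c(k+u,l)-c(k,l+u).
\]
For every $u$ and a.e.\ $k,l,j\in U_u^\eta$ we have $\Delta_u(k,l)=c_3(k+u,l,j)-c_3(k,l+u,j)$. The symmetry of $c_3$ then gives $\Delta_u(k,l)+\Delta_u(l,j)=\Delta_u(k,j)$. Hence
\[
\Delta_u(k,l)=\zeta_u(k)-\zeta_u(l)\quad\text{a.e.}
\]
for a function $\zeta_u$ on $U_u^\eta$, unique up to a constant. Let $p\ge0$ be bounded, continuous, integrable and positive exactly on $U^\eta$. We fix the constant by requiring
\begin{equation}\label{eq:norm}
\int\arctan(\zeta_u(k))\,p(k)\,p(k+u)\,dk=0 .
\end{equation}

The map $u\mapsto\zeta_u$ is continuous for local convergence in measure. Indeed, this is true of $u\mapsto\Delta_u$, which is made of translates of $c$. So if $u_n\to u$, then along a subsequence $\zeta_{u_n}-\alpha_n\to\zeta_u$ a.e.\ on $U^\eta_u$ for some constants $\alpha_n$. Dominated convergence in \eqref{eq:norm} forces $\alpha_n\to0$. In particular $\zeta_u(k)$ has a jointly measurable version.

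By definition $\Delta_{u+v}(k,l)=\Delta_v(k+u,l)+\Delta_u(k,l+v)$. This reads
\[
\zeta_{u+v}(k)-\zeta_u(k)-\zeta_v(k+u)=\zeta_{u+v}(l)-\zeta_v(l)-\zeta_u(l+v)
\]
for a.e.\ $k\in U^\eta_u\cap U^\eta_{u+v}$ and $l\in U^\eta_v\cap U^\eta_{u+v}$. These open sets are not empty when $|t_u|+|t_v|<\eta$. So both sides equal a constant $\gamma(u,v)$, and comparing them shows that $\gamma$ is symmetric. It is continuous because $u\mapsto\zeta_u$ is. Expanding $\zeta_{u+v+w}$ in two ways shows that it satisfies the cocycle identity. Let $\Psi$ be given by Lemma \ref{lem:barg}.

For some $\eta_1\in(0,\eta)$, the function $\tilde\zeta(k,l)=\zeta_{l-k}(k)+\Psi(l-k)$ now satisfies $\tilde\zeta(k,l)+\tilde\zeta(l,j)=\tilde\zeta(k,j)$ a.e.\ on $(U^{\eta_1})^3$. Hence $\tilde\zeta(k,l)=f(l)-f(k)$ a.e.\ for a Borel function $f$, which we extend by $0$ outside $U^{\eta_1}$. Going back to $\Delta_u$, we obtain
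\[
c(k+u,l)-f(k+u)-f(l)=c(k,l+u)-f(k)-f(l+u)
\]
for a.e.\ $(u,k,l)$ with $k,l\in U_u^{\eta_1}$. Therefore $c'=c-\partial f$ is a.e.\ a function of $k+l$ on $(U^{\eta_1})^2$. For such a function \eqref{eq:coc} reduces to $c'(g,h)=c'(h,k)$ on $(U^{\eta_1/2})^3$. So $c'$ is a.e.\ constant on $(U^{\eta_1/2})^2$. A constant is its own image under $\partial$, so we may absorb it in $f$. Subtracting $\partial f$ and decreasing $\eta$, we assume from now on that $c=0$ a.e.\ on $(U^\eta)^2$.

\emph{Step 3: Small times, all of $\mu_t$.} Let $r<\eta$. For $\mu_r$-a.e.\ $g$, identity \eqref{eq:coc} and Proposition \ref{prop:U} $i$) give $c(g,h)=c(g,h+k)$ for a.e.\ $h,k\in U$ with $t_h+t_k<\eta-r$. By Lemma \ref{lem:cauchy}, $c(g,\cdot)$ is a.e.\ equal on $U^{\eta-r}$ to a constant $f_1(g)$, and $f_1$ can be chosen Borel. Now use \eqref{eq:coc} with $k\in U$ of small time. It gives $c=\partial f_1$, $\mu_r\otimes\mu_s$-a.e., for all $r+s<\eta$.

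\emph{Step 4: All times.} We have constructed $R_t$ for $t<\eta$ so that \eqref{eq:tw} holds for $s+t<\eta$. It suffices to show that $\eta$ can then be replaced by $\min(2\eta,T)$, without changing the $R_t$ already defined. After subtracting $\Omega+\partial f$, the cocycle $c$ vanishes $\mu_s\otimes\mu_t$-a.e.\ for all $s+t<\eta$.

Let $r,s<\eta$ with $r+s<T$, and let $\delta>0$ be small. Apply \eqref{eq:coc} to $(g,h,k+l)$ and to $(g,k,h+l)$. The terms $c(h,k+l)$, $c(g,k)$ and $c(k,h+l)$ vanish. So for $(g,h)$ in a set of full $\mu_r\otimes\mu_s$-measure,
\[
c(g,h)=c(g+k,h+l)-c(g+h,k+l)\qquad\text{for a.e. }k,l\in U^\delta .
\]
Suppose that $(g,h)$ and $(g+u,h-u)$ both lie in this set. The pairs $(k,l)\in(U^\delta)^2$ with $(k-u,l+u)\in(U^\delta)^2$ form a non-empty open set. Using $(k,l)$ for the first point and $(k-u,l+u)$ for the second, we get $c(g,h)=c(g+u,h-u)$. Thus $c$ is $\mu_r\otimes\mu_s$-a.e.\ a Borel function of $g+h$. In other words, $R_r\circledast R_s$ has a positive density with respect to $P_{r+s}$ that depends only on $X_{r+s}$.

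For $\eta\le t<\min(2\eta,T)$ define $R_t=R_{t/2}\circledast R_{t/2}$. This has the required form and is measurable in $t$. A product $R_{t_1}\circledast\dots\circledast R_{t_n}$ with all $t_i<\eta$ depends only on $\sum t_i$, as one sees by passing to a common refinement. Hence \eqref{eq:tw} holds up to the new horizon.
\end{proof}

\subsection{Short time behaviour}

The measures $R_t$ of Proposition \ref{prop:coc} may be infinite. We show that they are locally finite and concentrate near the zero path as $t\to0$. Let $\rho_t$ be the image of $R_t$ under $\hX_t$, also regarded as a measure on $G$.

\begin{lemma}\label{lem:short}
Each $\rho_t$ is finite on bounded sets. For all $\delta,r>0$, as $\eps\to0$,
\[
R_\eps(\|X\|\le\delta)\to1,\qquad R_\eps(\|X\|>\delta,\ |X_\eps|\le r)\to0 .
\]
\end{lemma}

\begin{proof}
The measure $M=\int_I\rho_t\,dt=e^fm$ is $\sigma$-finite. It dominates $\theta(h)\,dh$ for a Borel function $0\le\theta\le1$ that is positive a.e.\ on $U$. By \eqref{eq:tw}, for Borel $\Lambda\subseteq I\times G$,
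\begin{equation}\label{eq:MM}
\iint\mathbf 1_\Lambda(g+h)\,e^{\Omega(g,h)}M(dg)M(dh)=\int_\Lambda t_w\,M(dw).
\end{equation}
Fix $g_0\in[0,T)\times G$. Since $U$ has points of arbitrarily small time, there is a bounded $\Lambda$ with $M(\Lambda)<\infty$ and $\int\mathbf 1_\Lambda(g_0+h)\theta(h)\,dh>0$. This integral is continuous in $g_0$. So \eqref{eq:MM} shows that $M$ is finite near $g_0$. Thus $M$ is a Radon measure on $[0,T)\times G$.

Fix $\tau\in I$ and $r>0$. For continuous $\varphi\ge0$ with compact support in $(\tau,T)\times G$, put
\[
\Phi(g)=\int\varphi(g+h)\,e^{\Omega(g,h)}M(dh),\qquad g\in[0,\tau]\times G .
\]
This function is finite and continuous. By compactness we can choose $\varphi$ so that $\Phi>0$ on $[0,\tau]\times\{|x|\le r\}$. By \eqref{eq:tw},
\[
\Phi(g)=\int\Phi(g+k)\,e^{\Omega(g,k)}\rho_s(dk)\qquad\text{if } t_g+s\le\tau .
\]
Hence $Q=\Phi(\hX_\tau)R_\tau$ has finite mass $\Phi(0)$, which proves the first claim. Moreover the restriction of $Q$ to the time interval $[0,\eps]$ is $\Phi(\hX_\eps)R_\eps$.

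Paths are right-continuous at $0$, so $Q(\sup_{s\le\eps}|X_s|>\delta)\to0$. This gives the second limit, and shows that $R_\eps(\Phi(\hX_\eps);\|X\|\le\delta)\to\Phi(0)$ for every $\delta$. The first limit follows from these two facts and the continuity of $\Phi$ at $0$.
\end{proof}

\section{Characterization of homogeneous reciprocal classes}\label{sec:char}

\subsection{Main result}

\begin{thm}\label{thm:main}
For every regular reciprocal system $(P_t)_{t\in I}$ there are admissible characteristics $\ch=(\Gamma,b,\nu,E,B)$ and positive Borel functions $H_t$ such that, for every $t\in I$,
\begin{equation}\label{eq:LK}
P_t=H_t(X_t)\,\exp\Big(\int_0^tE\cdot X_s\,ds+\int_0^tB(X_{s-},dX_s)\Big)\,L_t .
\end{equation}
Conversely, for all admissible characteristics there are positive $H_t$ for which \eqref{eq:LK} defines a reciprocal system.
\end{thm}

The term $-\frac t2E\cdot X_t$ of the action has been absorbed in $H_t$. The proof uses two standard limit theorems. Consider random walks with $n\to\infty$ steps distributed as $\xi=\xi^{(n)}$, where the steps are uniformly bounded and $n(|\EE\xi|+\EE|\xi|^2)$ is bounded.
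\begin{itemize}
\item[(a)] Along a subsequence the walks, run on $[0,1]$, converge in law for the Skorokhod topology to a L\'evy process $Z$. For smooth $\varphi$, the quantity $n(\EE\varphi(\xi)-\varphi(0))$ converges to the generator of $Z$ applied to $\varphi$ at $0$. In particular $n\EE\xi\to\EE Z_1$ and $n\EE|\xi|^2\to\EE|Z_1-\EE Z_1|^2$. See \cite[Chapter VII]{JS}.
\item[(b)] The It\^o integrals of the coordinates of the walks, and of time, against one another converge jointly with the walks. See \cite[Theorem 2.2]{KP}.
\end{itemize}

\begin{proof}
For the converse, admissibility allows us to choose $H_t>0$, jointly measurable, so that \eqref{eq:LK} has mass one. Then \eqref{eq:Rc} gives \eqref{eq:c}.

For the direct statement let $\Omega$ and $R_t$ be given by Proposition \ref{prop:coc}. We show that $R_t$ is a constant multiple of $R^\ch_t$ for suitable $\ch$. By Lemma \ref{lem:short}, $\ch$ is then admissible.

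\emph{Step 1: Comparison with a random walk.} Fix an integer $r\ge1$ and a continuous $\chi_r$ with $\mathbf 1_{|x|\le2r}\le\chi_r\le\mathbf 1_{|x|\le2r+1}$. Let $z_\eps=\rho_\eps(\chi_r)$. Let $(W_j)$ be the random walk whose steps $\xi_j$ have law $\chi_r\rho_\eps/z_\eps$. Put
\[
\sigma_\eps=\eps+|\log z_\eps|+|\EE\xi_1|+\EE|\xi_1|^2,\qquad A_n=\sum_{j=1}^n\Omega\big(((j-1)\eps,W_{j-1}),(\eps,\xi_j)\big).
\]
By Lemma \ref{lem:short}, $\sigma_\eps\to0$. For $s\in[0,1]$ write $W^n_s=W_{\lfloor ns\rfloor}$ and $X^n_s=X_{\eps\lfloor ns\rfloor}$.

Call $F\ge0$ a \emph{test functional} if it is bounded, continuous for the Skorokhod topology, and zero outside a bounded set of paths. Call it \emph{$r$-local} if it vanishes when $\|\omega\|>r$. Iterating \eqref{eq:tw} gives
\begin{equation}\label{eq:walk}
R_{n\eps}(F(X^n))\ \ge\ z_\eps^n\,\EE\big[F(W^n)e^{A_n}\big],
\end{equation}
with equality if $F$ is $r$-local.

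Suppose that $n\to\infty$, $n\eps\to\tau<T$, and $n\sigma_\eps$ stays bounded. By (a) and (b), along a subsequence $n\log z_\eps\to\kappa$ and $(W^n,A_n)$ converges in law to $(Z,A)$. Here $Z$ is a L\'evy process and $A$ is the action of the space-time path $(\tau s,Z_s)_{s\le1}$. By Fatou's lemma, the right side of \eqref{eq:walk} has lower limit at least
\begin{equation}\label{eq:lim}
e^\kappa\,\EE\big[F(Z)e^{A}\big].
\end{equation}

If $F$ is $r$-local, it converges to \eqref{eq:lim}. Indeed, on $\{\|W^n\|\le r\}$ the sum $A_n$ coincides with the same sum stopped when the walk leaves the ball of radius $r$. The terms of the stopped sum have the form $\alpha_j\cdot\xi_j+\eps\beta_j$, with $\alpha_j,\beta_j$ predictable and uniformly bounded. The steps are bounded, so the conditional expectation of $\exp(2\alpha_j\cdot\xi_j+2\eps\beta_j)$ is at most $1+C\sigma_\eps$. Thus
\[
\EE\big[e^{2A_n};\|W^n\|\le r\big]\le e^{Cn\sigma_\eps},
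\]
which gives uniform integrability.

\emph{Step 2: $\sigma_\eps=O(\eps)$.} Suppose that $\eps/\sigma_\eps\to0$ along a sequence $\eps\to0$, and take $n=\lfloor1/\sigma_\eps\rfloor$. Then $n\to\infty$, $n\eps\to0$ and $n\sigma_\eps\to1$. By Lemma \ref{lem:short}, the left side of \eqref{eq:walk} tends to $F(0)$. Hence $F(0)\ge e^\kappa\EE[F(Z)e^A]$ for every test functional. Taking those with $F(0)=0$, we find that $Z\equiv0$, and so $A=0$. The equality for $r$-local $F$ then gives $\kappa=0$. By (a), each of the four terms of $n\sigma_\eps$ tends to $0$. This is a contradiction.

\emph{Step 3: The triplet.} By Step 2 and a diagonal argument, there is a subsequence of $\eps=2^{-k}$ along which the following hold for every $r$: the numbers $\eps^{-1}\log z_\eps$ converge to some $\kappa_r$, and $(W_{\lfloor s/\eps\rfloor})_{s\ge0}$ converges to a L\'evy process $Z^r$ with values in $G$. Let $\mathcal L_r$ be its generator. For smooth $\varphi$,
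\begin{equation}\label{eq:gen}
\eps^{-1}\big(\rho_\eps(\chi_r\varphi)-\varphi(0)\big)\longrightarrow\mathcal L_r\varphi(0)+\kappa_r\varphi(0).
\end{equation}
Taking $\varphi$ zero near $0$, we see that $\rho_\eps/\eps$ converges vaguely on $G\setminus\{0\}$ to a measure $\nu$, and that $Z^r$ has L\'evy measure $\chi_r\nu$. The right side of \eqref{eq:gen} therefore equals
\[
\kappa\varphi(0)+b\cdot\nabla\varphi(0)+\tfrac12\operatorname{tr}\big(\Gamma\nabla^2\varphi(0)\big)+\int\big[\varphi(x)-\mathbf 1_{|x|<1}(\varphi(0)+x\cdot\nabla\varphi(0))\big]\chi_r\,d\nu ,
\]
where $\kappa=\kappa_r-\int_{|x|\ge1}\chi_r\,d\nu$. For $\varphi$ supported in $\{|x|\le2\}$, neither the left side of \eqref{eq:gen} nor the last integral depends on $r$. So $\kappa$, $b$ and $\Gamma$ do not depend on $r$.

Let $\ch$ consist of $(\Gamma,b,\nu)$ and the field $\Omega$. A path with $\|X\|\le r$ has jumps of size at most $2r$. On the set of such paths, $e^{\kappa_rt}$ times the law of $Z^r$ thus coincides with $e^{\kappa t}L_t$.

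\emph{Step 4: Identification.} Let $t\in I$ be dyadic, let $n=t/\eps$, and let $F$ be $r$-local. We identify $[0,1]$ with $[0,t]$ by scaling. Then $X^n\to X$ in the Skorokhod topology, and $F(X^n)$ is dominated by a multiple of $\mathbf 1_{|X_t|\le r}$, which is $R_t$-integrable. Passing to the limit in \eqref{eq:walk} gives $R_t(F)=e^{\kappa t}L_t(Fe^{\act_t})$. Since $r$ is arbitrary, $R_t=e^{\kappa t}R^\ch_t$.

For any $s\in I$ choose a dyadic $t\in(s,T)$. By \eqref{eq:tw} and \eqref{eq:Rc},
\[
R_s\otimes R_{t-s}=e^{\kappa t}\,R_s^\ch\otimes R^\ch_{t-s}.
\]
All four measures are non-zero and $\sigma$-finite. So $R_s$ is a constant multiple of $R_s^\ch$.
\end{proof}

\subsection{Comparing classes through characteristics}

\begin{prop}\label{prop:uniq}
Two regular systems, with characteristics $\ch$ and $\ch'$, are equivalent if and only if $E'=E$, $B'=B$, $\Gamma'=\Gamma$ and, for some $\lambda\in\R^d$,
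\begin{equation}\label{eq:ess}
\nu'(dx)=e^{\lambda\cdot x}\nu(dx),\qquad b'=b+\Gamma\lambda+\int_{|x|<1}x\,(e^{\lambda\cdot x}-1)\,\nu(dx).
\end{equation}
Here $\Gamma$ is extended by zero to $\R^d$.
\end{prop}

\begin{proof}
Apply the Esscher transform \cite[Section 33]{Sato} to the process $Z$ in \eqref{eq:L}. It shows that $e^{\lambda\cdot X_t}L_t$ is a constant multiple of the measure associated with the triplet \eqref{eq:ess}. This proves sufficiency.

Conversely, let $R_t^{\ch'}=e^{f(\hX_t)}R_t^\ch$, with $f$ chosen jointly Borel. By \eqref{eq:Rc}, $\Omega-\Omega'=\partial f$, $\mu_s\otimes\mu_t$-a.e.\ for all $s+t<T$. The left side is antisymmetric and the right side is symmetric. So both vanish a.e.\ on $(U^\eta)^2$ for small $\eta$, and $\Omega=\Omega'$. Then $\partial f=0$, and by Lemma \ref{lem:cauchy} we have $f(t,x)=\kappa t+\lambda\cdot x$ a.e.\ on $U$. Writing $f(g)=f(g+k)-f(k)$ with $k\in U$ extends this formula to $\mu_t$-a.e.\ $g$, for every $t$.

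It\^o integrals are unchanged by an equivalent change of measure, so the two actions agree and $L'_t=e^{\kappa t+\lambda\cdot X_t}L_t$. Finally, $L_t$ determines its triplet. Indeed, its restriction to paths with jumps of size at most $r$ is a multiple of a L\'evy law, for every $r\ge1$.
\end{proof}

A L\'evy process has characteristics $(\Gamma,b,\nu,0,0)$. We obtain at once the following criterion.

\begin{cor}\label{cor:levy}
A regular system is equivalent to that of a L\'evy process if and only if $E=0$, $B=0$, and $\int_{|x|\ge1}e^{\lambda\cdot x}\nu(dx)<\infty$ for some $\lambda$.
\end{cor}

\begin{example}
Take $G=\R$ and $\nu(dx)=dx/(2|x|)$, with all other characteristics zero. By \eqref{eq:ess} with $\lambda=-1$, the positive jumps form an Esscher transform of a gamma process. Their sum therefore has density proportional to $x^{t/2-1}$. The endpoint density of $L_t$ is then proportional to
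\[
\int_0^\infty x^{t/2-1}(x+|y|)^{t/2-1}\,dx ,
\]
which equals $C_t|y|^{t-1}$ for $t<1$ and is infinite for $t\ge1$. These are the Riesz kernels. We get a regular system with horizon $1$, in which $X_s$ has density proportional to $|x|^{s-1}|y-x|^{t-s-1}$ under $P_t^y$. By Corollary \ref{cor:levy}, no L\'evy process has these bridges. The same conclusion holds, with $T=\infty$, for $G=\Z$ and $\nu(n)=e^{n^2}\mathbf 1_{n\ge1}$.
\end{example}

\begin{example}
If the paths of a regular system on $\R^d$ are continuous, then $\nu=0$ and $\Gamma$ is invertible. Its bridges are thus Brownian bridges in a constant field, as in \cite{LK}, although nothing was assumed about moments or smoothness. For $d=2$, $\Gamma=\mathrm{Id}$, $E=0$ and $B(x,y)=\beta(x_1y_2-x_2y_1)$, L\'evy's area formula \cite{Levy} shows that admissibility means $|\beta|T\le\pi$.
\end{example}

\subsection{Admissible fields}

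The last example shows that a Brownian motion tolerates a magnetic field for a short time. Jumps that can close loops do not, because $n$ jumps cost about $n\log n$ and can enclose an area of order $n^2$.

\begin{prop}\label{prop:rigid}
Let $\ch$ be admissible for some $T>0$. Let $V\subseteq\R^d$ be a linear subspace such that $\nu\{x\in V:x\cdot u>0\}>0$ for every non-zero $u\in V$. Then $B=0$ on $V\times V$.
\end{prop}

\begin{proof}
By compactness there are $\delta\in(0,1)$ and $C,q>0$ such that
\[
\nu\{x\in V:\ |x|\le C,\ x\cdot u\ge\delta\}\ge q\qquad\text{for every unit vector }u\in V .
\]
Suppose that $B(v,v')>0$ for some $v,v'\in V$, which we take of length $\delta/2$. Let $w_0=0,w_1,\dots,w_{4n}=0$ make $n$ steps $v$, then $n$ steps $v'$, then $n$ steps $-v$, then $n$ steps $-v'$. Then $\sum_jB(w_{j-1},w_j)=2n^2B(v,v')$.

Consider the sequences $x_1,\dots,x_{4n}\in V$, with partial sums $y_j$, such that
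\[
\delta\le|x_{j+1}|\le C,\qquad x_{j+1}\cdot(w_j-y_j)\ge\delta\,|w_j-y_j|\qquad(0\le j<4n).
\]
They form a set of $\nu^{\otimes4n}$-measure at least $q^{4n}$. If $|w_j-y_j|\ge C^2/\delta$, expanding the square gives $|w_j-y_{j+1}|\le|w_j-y_j|-\delta/2$. Hence the errors $e_j=y_j-w_j$ satisfy $|e_j|\le C^2/\delta+C+\delta$ for all $j$. Summation by parts gives
\[
\sum_jB(y_{j-1},x_j)=\sum_jB(w_{j-1},w_j)+\sum_{0<j<4n}B(e_j,w_{j+1}-w_{j-1})+O(n).
\]
The right side is $2n^2B(v,v')+O(n)$.

Up to a constant factor, \eqref{eq:L} also holds with the threshold $\delta$ in place of $1$, for a suitable L\'evy process $Z$. Restrict $Z$ to an event of positive probability on which $\|Z\|$ and $\int B(Z_{s-},dZ_s)$ are bounded, and add the jumps $x_j$ at times $t_1<\dots<t_{4n}$. The mixed terms of the magnetic action are
\[
\sum_j\big[B(Z_{t_j},x_j)+B(x_j,Z_t-Z_{t_j})\big]=O(n),
\]
and the electric terms are $O(n)$ as well. The endpoint stays in a ball whose radius $r$ does not depend on $n$. Therefore
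\[
R_t^\ch(|X_t|\le r)\ge\frac{(qt)^{4n}}{(4n)!}\exp\big(2n^2B(v,v')-O(n)\big)\longrightarrow\infty ,
\]
which contradicts admissibility.
\end{proof}

\begin{cor}
If the jumps of a regular system are not confined to a half-space $\{x\cdot u\ge0\}$, then $B=0$. Conversely, if $B=0$ and $\nu$ has bounded support, then $\ch$ is admissible for every $E$ and $T$.
\end{cor}

\begin{proof}
The first claim is Proposition \ref{prop:rigid} with $V=\R^d$. For the second, $|\act_t|\le C_t\|X\|$, and the supremum of a L\'evy process with bounded jumps has all exponential moments \cite[Theorems 25.3 and 25.18]{Sato}.
\end{proof}

We now turn to the setting of \cite{CDR}, where the jumps form a finite set $\A$ of non-zero vectors. The group generated by $\A$ is free abelian, and we identify it with $G=\Z^d$. A \emph{cycle} is a non-empty finite sequence of elements of $\A$ with sum zero. Let $\A_0$ be the set of jumps that occur in some cycle, and let $V$ be its span.

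\begin{cor}\label{cor:finite}
Up to equivalence, the reciprocal systems whose set of possible jumps is $\A$ are exactly the following. Under $P_t^y$, the jump times $t_1<\dots<t_n$ and the jumps $x_1,\dots,x_n\in\A$, of sum $y$, have a density proportional to
\begin{equation}\label{eq:fin}
\prod_i\nu(x_i)\ \exp\Big(-\sum_it_i\,E\cdot x_i+\sum_{i<j}B(x_i,x_j)\Big).
\end{equation}
The weights $\nu>0$ on $\A$ and the vector $E$ are arbitrary, and $B$ is any antisymmetric form that vanishes on $V\times V$. The system determines $E$ and $B$, and determines $\nu$ up to a factor $e^{\lambda\cdot x}$.
\end{cor}

\begin{proof}
Such a system is regular on $\Z^d$. So Theorem \ref{thm:main} and Proposition \ref{prop:uniq} apply, and only admissibility remains to be decided. Concatenating cycles gives one that uses all of $\A_0$. Hence the convex cone generated by $\A_0$ is $V$, and Proposition \ref{prop:rigid} forces $B=0$ on $V\times V$.

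Conversely, suppose that this holds. No non-trivial non-negative combination of $\A\setminus\A_0$ lies in $V$. Otherwise we could take its coefficients rational and obtain a cycle through a jump outside $\A_0$. By Gordan's theorem, some linear form vanishes on $V$ and is positive on $\A\setminus\A_0$. A path with endpoint $y$ therefore has a bounded number of jumps outside $\A_0$. So the exponent in \eqref{eq:fin} is $O(n+1)$, and the total weight is at most $\sum_nC^{n+1}/n!<\infty$.
\end{proof}

The class of $\nu$ modulo the factors $e^{\lambda\cdot x}$ is described by the space-invariants of \cite[Proposition 3.5]{CDR}. For $B=0$, formula \eqref{eq:fin} gives the bridges of the compound Poisson process with intensities $\nu(x)e^{-sE\cdot x}$ at time $s$. If $B(x,x')\ne0$ for some $x,x'\in\A$, the times of two jumps $x$ and $x'$ are dependent, given that they are the only jumps. So the bridges belong to no compound Poisson process, even a time-inhomogeneous one. The simplest case is $\A=\{(1,0),(0,1)\}$ with $E=0$. There the order of the jumps follows the $q$-exchangeable law of \cite{GO}.

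\begin{remark}
Neither hypothesis of Theorem \ref{thm:main} can be dropped. Bridges that reach $y$ by a single jump at a uniform time are consistent and homogeneous, but violate (P) and \eqref{eq:LK}. Next, map the last example, with $B\ne0$, into $\R$ by $(k,l)\mapsto k+l\sqrt2$. The result is a system with singular marginals. It is not of the form \eqref{eq:LK} on $G=\R$, because antisymmetric forms on $\R$ vanish.
\end{remark}

\subsection{An interpretation of the field}

The field measures the cost of exchanging two adjacent pieces of a path. Let $\vartheta_{s,t}:D_{s+t}\to D_{s+t}$ run the last piece, of length $t$, before the first piece, of length $s$.

\begin{prop}\label{prop:swap}
For a regular system, $s+t<T$ and bounded measurable $F$,
\[
P_{s+t}(F\circ\vartheta_{s,t})=P_{s+t}\big(F\,e^{-2\Omega(\hX_t,\hX_{s+t})}\big).
\]
In particular, all the $\vartheta_{s,t}$ preserve the system if and only if $E=0$ and $B=0$.
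\end{prop}

\begin{proof}
Let $g=\hX_t$ and $h=\hX_{s+t}-\hX_t$. By \eqref{eq:Rc}, the image of $R^\ch_{s+t}$ under $\vartheta_{s,t}$ is
\[
e^{\Omega(h,g)}R_t^\ch\otimes R_s^\ch=e^{-2\Omega(g,h)}R^\ch_{s+t}.
\]
Moreover $\Omega(g,h)=\Omega(g,g+h)$, and $\vartheta_{s,t}$ preserves the endpoint. This proves the formula. The last claim follows because $U^\eta$ spans $\R^{1+d}$.
\end{proof}

Invariance under all the $\vartheta_{s,t}$ is the property of having exchangeable increments \cite{Kal}. Mixtures of L\'evy bridges started at $0$ have this property and are Markov. We obtain a converse.

\begin{cor}
Let $X$ be a c\`adl\`ag Markov process on $[0,T)$, not necessarily time-homogeneous, with $X_0=0$ and exchangeable increments. Suppose that its increments over adjacent intervals have a joint law equivalent to the product of their laws. Suppose also that its marginals satisfy the regularity condition of Definition \ref{def:sys}. Then there is a triplet $(\Gamma,b,\nu)$ such that the law of $X$ on $[0,t]$ is $H_t(X_t)L_t$ for every $t<T$.
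\end{cor}

\begin{proof}
Let $P_t$ be the law of $X$ on $[0,t]$. Condition (P) holds by assumption. By the Markov property, under $P_{s+t}$ the first piece has law $P_s^{x_g}$ given $g$ and the second piece. By exchangeability the same holds with the two pieces interchanged. This is (R). Theorem \ref{thm:main} and Proposition \ref{prop:swap} conclude the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:U}]
By (P), $\mu_s*\mu_t$ is equivalent to $\mu_{s+t}$. So $\Sigma$ is stable under additions of total time less than $T$. Also, the restrictions of $\mu_s*m$ and $m*m$ to $I\times G$ are absolutely continuous with respect to $m$.

\emph{Step 1: Proof of $i$).} Let $g\in U$ and $h\in\Sigma$ with $t_g+t_h<T$. Choose $\delta$ so that the ball of radius $2\delta$ about $g$ lies in $U$ and $t_g+t_h+3\delta<T$. Some $\mu_s$ charges the ball of radius $\delta$ about $h$. Convolve the restriction of $\mu_s$ to this ball with Haar measure on the first ball. The result is absolutely continuous with respect to $m$, and has a positive density on the ball of radius $\delta$ about $g+h$. So $g+h\in U$.

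Next, every slice $\{x:(t,x)\in U\}$, $t\in I$, is non-empty. Indeed, no $\mu_s$ is singular, so for each small $\eps$ the measure $m$ dominates $\theta(g)\,dg$ for a non-zero, bounded, integrable $\theta\ge0$ supported in $\{t<\eps\}$. The function $\theta*\theta$ is continuous and non-zero, so $U$ meets $\{t<2\eps\}$. Adding a point of the support of a suitable $\mu_s$ reaches time $t$.

\emph{Step 2: Reduction of $ii$).} Put $J=\{x:(0,x)\in\Sigma\}$. By \eqref{eq:c}, the increment $\hX_v-\hX_u$ has under $P_t$ a law equivalent to $\mu_{v-u}$. Since paths are c\`adl\`ag, almost surely all increments of $\hX$ lie in $\Sigma$ and all jumps of $X$ lie in $J$. In particular $J$ is a closed semigroup containing $0$.

Let $G_0$ be the closure of $J-J$. It suffices to prove that $G_0=G$. In that case each $k\in C$ satisfies $k+(0,y_k-y'_k)\in U$ for some $y_k,y'_k\in J$, because the slices of $U$ are open and non-empty. Put $y=\sum_{k\in C}y_k$. Then $y-(y_k-y_k')\in J$ for each $k$, and $i$) gives $C+(0,y)\subset U$.

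\emph{Step 3: A projection of finite variation.} Let $K$ be the set of $w\in[0,\infty)\times\R^a$ such that $sw\in\Sigma$ for all $s\ge0$ with $st_w<T$. It is a closed convex cone. Considering the multiples $\lfloor s/|g_n|\rfloor g_n$, we see that
\begin{equation}\label{eq:cone}
g_n\in\Sigma\setminus\{0\},\quad g_n\to0,\quad g_n/|g_n|\to w\qquad\Longrightarrow\qquad w\in K .
\end{equation}
The subspace $K_0=K\cap(-K)$ lies in $\{0\}\times J$. Let $\pi$ be the orthogonal projection of $\R^{1+d}$ with kernel $K_0$. Then $\pi\Sigma\subseteq\Sigma+K_0\subseteq\Sigma$.

The closed convex cone $K\cap K_0^\perp$ contains no line. So some linear form $\ell$ satisfies $\ell(w)\ge2|w|$ on it. By \eqref{eq:cone} and compactness, $\ell(g)\ge|g|$ for all $g\in\pi\Sigma$ near $0$. A c\`adl\`ag path has small oscillation on each of finitely many half-open intervals covering $[0,t)$. On each of them the variation of $Y=\pi\hX$ is bounded by the increment of $\ell(Y)$. Hence $Y$ has finite variation, $P_t$-a.s.

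\emph{Step 4: $G_0=G$.} We examine the three parts of $Y$. Its jumps lie in $\{0\}\times J$, and so does their sum.

Let $Y^{\rm s}$ be its continuous singular part. For $|dY^{\rm s}|$-a.e.\ $u$, the path is continuous at $u$ and, by the Lebesgue--Besicovitch differentiation theorem, the direction of $Y_{u+\delta}-Y_{u-\delta}$ tends to $(dY^{\rm s}/|dY^{\rm s}|)(u)$ as $\delta\to0$. This vector has time component zero, and lies in $K$ by \eqref{eq:cone}. So $Y^{\rm s}_t$ belongs to the span of the cone $K\cap\{t=0\}$, which is contained in $\{0\}\times(J-J)$.

Finally, by Fubini's theorem, for a.e.\ $u$ the left and right derivatives of $Y$ at $u$ exist and coincide $P_t$-a.s. Under the equivalent measure $P_u\otimes P_{t-u}$ they are independent. So they are a.s.\ constant, and the absolutely continuous part of $Y$ is deterministic.

Since $\hX-Y\in K_0$, we conclude that $X_t\in b_t+G_0$ a.s., for a deterministic $b_t\in\R^a$. As $\mu_t$ is not singular, the closed subgroup $G_0$ has positive Haar measure. It is therefore open and contains $\R^a$. Thus it carries every $\mu_t$, and $G_0=G$ by regularity.
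\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barg}]
Consider first a continuous cocycle $\gamma(s,t)$ defined for real $s,t$ near $0$. Let $\varphi$ be a smooth probability density with small support near $0$, and put $\Psi_1(s)=\int\gamma(s,r)\varphi(r)\,dr$. Averaging the cocycle identity in its third variable gives
\[
\gamma_1(s,t):=\gamma(s,t)-\partial\Psi_1(s,t)=\int\gamma(s,r)\big[\varphi(r-t)-\varphi(r)\big]\,dr .
\]
So $\gamma_1$ is a cocycle that is $C^1$ in $t$ and vanishes at $t=0$. Let $\psi(s)$ be its $t$-derivative at $(s,0)$. Differentiating the cocycle identity in its third variable at $0$, we find that the $t$-derivative of $\gamma_1(s,t)$ is $\psi(s+t)-\psi(t)$. Hence $\gamma_1=\partial\Psi_2$ near $0$, with $\Psi_2(s)=-\int_0^s\psi$. This proves the lemma on a real line, locally.

In general, define
\[
(u,\alpha)\circ(v,\alpha')=(u+v,\alpha+\alpha'+\gamma(u,v)).
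\]
This operation is commutative, and associative for small times. On $(\{0\}\times G)\times\R$ it is a topological group law. The identity $\gamma=\partial\Psi$ says that $u\mapsto(u,-\Psi(u))$ is a homomorphism. So we need a continuous homomorphic lift of $u$, for small $|t_u|$.

The first paragraph gives a local lift of each real coordinate axis, including the time axis. On a spatial axis it extends to the whole line, as every local one-parameter subgroup does. A lattice axis is lifted by choosing any lift of its generator. By commutativity, the product of these $d+1$ lifts is the required homomorphism.
\end{proof}

\end{document}
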